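\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CP}{\mathcal{P}}
\newcommand{\Xmax}{X_{\max}}
\newcommand{\Xmin}{X_{\min}}
\newcommand{\marg}[2]{\Phi(#1 \mid #2)}

\begin{document}

\title{A Short Proof for Computing Approximate Pure Nash Equilibria in Shapley Value Weighted Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider weighted congestion games with Shapley value (SV) cost sharing and polynomial cost functions of degree at most $d$. Feldotto, Gairing, Kotsialou and Skopalik showed that polynomially many improvement steps suffice to reach a $\left(\frac{d}{\ln 2}\right)^d\cdot poly(d)$-approximate pure Nash equilibrium. We give a short, self-contained proof, with the factor $8(d+1)\left(\frac{d}{\ln 2}\right)^d$. The algorithm keeps the phases of Caragiannis, Fanelli, Gravin and Skopalik, but selects moves by a single additive rule. One estimate then covers the whole remainder of the run, so no errors have to be tracked from phase to phase. About the game we use only that the players' costs are the marginals of a convex polynomial with non-negative coefficients. The result for proportional sharing follows by changing the polynomial. The Shapley values can also be evaluated exactly, which gives deterministic polynomial running time for fixed $d$.
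\end{abstract}

\section{Introduction}

A pure Nash equilibrium is useful as a prediction of selfish behavior only if it exists and can be reached in reasonable time. In the \emph{congestion games} of Rosenthal~\cite{Ros73}, players choose sets of resources whose costs depend on the number of users, and a potential function settles existence. If the players have weights and pay in proportion to them, equilibria may fail to exist~\cite{FKS05}. Kollias and Roughgarden~\cite{KR15} observed that a potential is recovered when the joint cost of each resource is divided according to the \emph{Shapley value}.

Reaching an equilibrium is harder. The problem is PLS-complete~\cite{FPT04}, already for unit weights and linear costs~\cite{ARV08}. One therefore looks for an \emph{$\alpha$-approximate} equilibrium, in which no deviation lowers a player's cost by more than a factor $\alpha$. For polynomial costs of degree $d$, Caragiannis et al.~\cite{CFGS11,CFGS15} achieved a factor that depends only on $d$. Building on their method, Feldotto et al.~\cite[Theorem~14]{FGKS17} proved that in SV weighted congestion games a factor $\left(\frac{d}{\ln 2}\right)^d\cdot poly(d)$ is attained after polynomially many improvement steps.

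Their proof has a long preparation. It establishes splitting and merging inequalities for Shapley values, compares Shapley with proportional shares, and bounds first the approximate Price of Anarchy and then the \emph{stretch} of the potential in subgames. The analysis of the algorithm then distinguishes two types of moves, bounds the potential of each phase by contradiction, and adds up the effects of all later phases on each player. The purpose of this paper is to reach the same theorem directly.

\subsection{Our Contributions}

We prove the theorem of Feldotto et al.\ from first principles (Theorem~\ref{thm:main}). The algorithm starts in an arbitrary state and performs only best responses of the SV game. As in~\cite{FGKS17}, the degree $d$ is regarded as a constant, and the number of steps is quadratic in the number of players and logarithmic in the range of the costs. Our factor can be brought arbitrarily close to
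\begin{equation}\label{eq:lambda}
\lambda=\left(2^{\frac{1}{d+1}}-1\right)^{-(d+1)},
\end{equation}
whereas the explicit bound in~\cite{FGKS17} approaches $\frac{(d+1)^2(d+3)}{8}\cdot\lambda$.

Three changes shorten the proof.
\begin{enumerate}
\item We read the potential as a \emph{convex polynomial} in the players' incidence vectors. This gives monotonicity and a triangle inequality, which replace all of the preparation listed above.
\item We use \emph{one additive rule} for all moves. The cost blocks, the special initial phase and the case distinction between types of moves disappear.
\item We compare the beginning of a phase directly with \emph{any later state}. The resulting estimate (Lemma~\ref{lem:key}) bounds both the length of the phase and the total effect of all remaining phases.
\end{enumerate}

We also recover the two consequences drawn in~\cite{FGKS17}, namely the bound for proportional sharing (Corollary~\ref{cor:prop}) and polynomial running time (Theorem~\ref{thm:time}). The latter now holds without randomization.

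\subsection{Further Related Work}

Working through the cost scales from the top, mixing small and large improvements, and freezing players for good are ideas of Caragiannis et al.~\cite{CFGS11,CFGS15}. So is the device of bounding a partial potential by the players' costs after their last moves, which we use in Lemma~\ref{lem:key}. Our algorithm is a variant of theirs. Giannakopoulos et al.~\cite{GNS22} adapted their scheme to an approximate potential. They obtain the factor $d^{d+o(d)}$ deterministically by best responses under proportional sharing, and note that the factor carries over to SV games. Ravindran Vijayalakshmi and Skopalik~\cite{RS20} improved the constants for unweighted games through modified cost functions. These analyses all rest on a stretch or Price of Anarchy bound for subgames and proceed one phase at a time.

Plainer dynamics are known to converge under additional assumptions. Chien and Sinclair~\cite{CS11} treat symmetric games. Ren et al.~\cite{RWXY22} obtain smaller factors in weighted games, but their bounds depend polynomially on the largest weight and, for asymmetric games, on the ratios of the coefficients. For unrestricted cost functions, approximate equilibria are PLS-hard to compute~\cite{SV08}.

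Our formula for the potential is that of Hart and Mas-Colell~\cite{HM89}, which was brought to congestion games in~\cite{KR15}. The second half of the proof of Lemma~\ref{lem:key} is a smoothness argument in the sense of Roughgarden~\cite{Rou15}. The constant $\lambda$ is familiar from the Price of Anarchy of Shapley cost sharing~\cite{GKR14} and, as a $(d+1)$-th power, from greedy load balancing~\cite{Car08}. Minkowski-type inequalities are standard in that area, and one is also used for the auxiliary games of~\cite{CFGS15}. Finally, Feldotto et al.\ estimate Shapley values by sampling, following Liben-Nowell et al.~\cite{LSWW12}. For polynomial costs a routine dynamic program suffices.

\section{Our Model}\label{sec:model}

There are players $N=\{1,\dots,n\}$ and a finite set $E$ of resources. Player $i$ has a weight $w_i>0$ and a strategy set $\CP_i\subseteq 2^E$. Resource $e$ has a cost function $c_e$, a polynomial of degree at most $d\ge 1$ with non-negative coefficients, and a joint cost $C_e(x)=x\cdot c_e(x)$. Throughout, $k=d+1$. In a state $P=(P_1,\dots,P_n)$, we write $S_e(P)$ for the set of users of $e$ and $f_e(P)$ for their total weight.

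\smallskip\noindent\textbf{Shapley values.}
Order a set $S\ni i$ of players uniformly at random, and let $W$ be the total weight of those before $i$. The share of $i$ on $e$ and her cost in state $P$ are
\[
\chi_e(i,S)=\mathbb{E}\left[C_e(W+w_i)-C_e(W)\right],\qquad X_i(P)=\sum_{e\in P_i}\chi_e(i,S_e(P)).
\]

\smallskip\noindent\textbf{Proportional sharing.}
Under this rule the cost of player $i$ is instead $X_i^{\mathrm{Prop}}(P)=\sum_{e\in P_i}w_i\cdot c_e(f_e(P))$.

\smallskip\noindent\textbf{$\alpha$-approximate pure Nash equilibrium.}
The \emph{best-response cost} and the \emph{gain} of player $i$ are
\[
Y_i(P)=\min_{P_i'\in\CP_i}X_i(P_{-i},P_i'),\qquad \Delta_i(P)=X_i(P)-Y_i(P).
\]
A state $P$ is an $\alpha$-approximate pure Nash equilibrium if $X_i(P)\le\alpha\cdot Y_i(P)$ for all $i$. An \emph{improvement step}, or \emph{move}, is a change of one player's strategy that strictly lowers her cost.

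\smallskip\noindent\textbf{Cost range.}
Let $\Xmax$ be the largest cost of a player in the initial state. Let $\Xmin=\min_i\min_{P_i\in\CP_i}\sum_{e\in P_i}C_e(w_i)$ be the smallest cost of a player who is alone in the game. We may assume $\Xmin>0$. Indeed, a strategy of cost zero contains only resources with $c_e\equiv 0$. A player who has one reaches such a strategy in at most one move, affects nobody afterwards, and can be deleted. For rational data, $\log(\Xmax/\Xmin)$ is polynomial in the input length.

\smallskip\noindent\textbf{Potential function.}
We identify a strategy $P_i$ with the vector in $\{0,1\}^{N\times E}$ whose ones are at the positions $(i,e)$ with $e\in P_i$. For $D\subseteq N$ let $P_D=\sum_{i\in D}P_i$ and $P_{-D}=P_{N\setminus D}$, and identify $P$ with $P_N$. For \emph{every} non-negative vector $x\in\mathbb{R}^{N\times E}$, define
\begin{equation}\label{eq:pot}
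\Phi(x)=\sum_{e\in E}\ \sum_{\emptyset\ne T\subseteq N}\beta_{|T|}\cdot C_e\Big(\sum_{j\in T}w_jx_{je}\Big),\qquad \beta_t=\frac{(t-1)!\,(n-t)!}{n!}.
\end{equation}
In particular, $\Phi$ is defined on sums of two states.

\smallskip\noindent\textbf{Marginal potential.}
We write $\marg{x}{z}=\Phi(z+x)-\Phi(z)$. By definition, this satisfies the chain rule
\begin{equation}\label{eq:chain}
\marg{x+y}{z}=\marg{x}{z}+\marg{y}{z+x}.
\end{equation}

\section{Algorithmic Approach and Outline}

The algorithm maintains a set of \emph{active} players and a bound $b$ on their gains. Each phase divides $b$ by a large factor $g$. During the phase, an active player moves if her gain exceeds $b/g$ and the move improves her cost by a factor $s$ \emph{up to the additive error $b$}. Here $s$ is slightly larger than $\lambda$. Anyone who still has a gain above $b/g$ at the end of the phase is \emph{frozen} and never moves again.

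Consider the players who move after a phase has begun. At its beginning their gains are at most $b$, so jointly they cannot reduce their marginal potential by much more than a factor $\lambda$. Yet the moves they go on to make reduce it by the factor $s>\lambda$. Both statements hold up to an error of order $nb$, so the marginal potential itself must be of order $nb$. This makes the phase short. It also protects the players frozen just before, whose equilibrium conditions hold with the much larger slack $gb$.

Section~\ref{sec:properties} states the properties of $\Phi$ that we need, and Section~\ref{sec:computation} contains the algorithm and its analysis. The propositions and lemmas are proved in the appendix.

\section{Shapley and Potential Properties}\label{sec:properties}

The first proposition is the only place in the proof of the main theorem where the definition of the Shapley value is used.

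\begin{proposition}\label{prop:potential}\leavevmode
\begin{enumerate}
\item[(a)] $\Phi$ is a polynomial of degree at most $k$ with non-negative coefficients, and it is convex on the non-negative orthant.
\item[(b)] $X_i(P)=\marg{P_i}{P_{-i}}$ for every state $P$ and player $i$.
\end{enumerate}
\end{proposition}

By (b), a best response of player $i$ in state $P$ lowers $\Phi$ by exactly $\Delta_i(P)$. Part (a) implies the following inequalities.

\begin{proposition}\label{prop:marginal}
Let all vectors be non-negative.
\begin{enumerate}
\item[(a)] $\marg{x}{z}$ is non-negative, and non-decreasing in every coordinate of $x$ and of $z$.
\item[(b)] If $x=\sum_j x_j$, then $\sum_j\marg{x_j}{z}\le\marg{x}{z}\le\sum_j\marg{x_j}{z+x-x_j}$.
\item[(c)] $\marg{x+y}{z}^{1/k}\le\marg{x}{z}^{1/k}+\marg{y}{z}^{1/k}$.
\end{enumerate}
\end{proposition}

We refer to (a) as \emph{monotonicity} and to (c) as the \emph{triangle inequality}. Monotonicity shows, for instance, that $Y_i(P)\ge\Xmin$ in every state.

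\section{Computation of Approximate Pure Nash Equilibria}\label{sec:computation}

Fix $0<\gamma<1$. With $\lambda$ as in~\eqref{eq:lambda}, set
\[
s=\frac{\lambda}{(1-\gamma)^{k}},\qquad \alpha=\frac{s}{(1-\gamma)^{k}},\qquad g=\frac{3ns}{\gamma^{k+1}}.
\]
We have $\alpha\ge s\ge\lambda\ge 2$. By convexity of the $k$-th power,
\begin{equation}\label{eq:s}
\left(1+s^{-1/k}\right)^k=\left((1-\gamma)\cdot 2^{1/k}+\gamma\right)^k\le 2(1-\gamma)+\gamma=2-\gamma.
\end{equation}

\begin{algorithm}[ht]
\caption{Improvement steps from an arbitrary initial state $P$}\label{alg:main}
\begin{algorithmic}[1]
\STATE $A\leftarrow N$, \ $b\leftarrow\Xmax$
\WHILE{$b>\Xmin$}
\WHILE{some $i\in A$ has $\Delta_i(P)>b/g$ and $s\cdot Y_i(P)\le X_i(P)+b$}
\STATE let one such player switch to a best response
\ENDWHILE
\STATE $b\leftarrow b/g$
\STATE freeze, i.e., remove from $A$, every $i\in A$ with $\Delta_i(P)>b$
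\ENDWHILE
\end{algorithmic}
\end{algorithm}

A \emph{phase} is an iteration of the outer loop of Algorithm~\ref{alg:main}. A \emph{checkpoint} is the pair $(P,b)$ at a moment when line~2 is evaluated, including the last such moment. At every checkpoint $(P,b)$ the following hold.
\begin{enumerate}
\item[(F1)] Every active player $i$ has $\Delta_i(P)\le b$. This is ensured by line~7, and initially by $b=\Xmax$.
\item[(F2)] Every later move is made by a player $i$ who is active at the checkpoint. If it is made in state $R$, then $(s-1)\cdot Y_i(R)\le\Delta_i(R)+b$. This is the second condition of line~3, since $b$ only decreases.
\item[(F3)] A player $i$ who has just been frozen has $s\cdot Y_i(P)>X_i(P)+gb$. At the end of the inner loop, when the bound was still $gb$, she satisfied the first condition of line~3 and hence violated the second.
\end{enumerate}

\begin{theorem}\label{thm:main}
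In an SV weighted congestion game of degree $d$, Algorithm~\ref{alg:main} leads from any state to an $\alpha$-approximate pure Nash equilibrium, where $\alpha=(1-\gamma)^{-2(d+1)}\lambda$. It makes at most
\[
9n^2s\,\gamma^{-(d+3)}\cdot\left\lceil\log_g\frac{\Xmax}{\Xmin}\right\rceil
\]
improvement steps. For $\gamma=\frac{1}{4(d+1)}$, we have $\alpha\le 8(d+1)\left(\frac{d}{\ln 2}\right)^d$, and the number of steps is at most $(d+1)^{O(d)}\cdot n^2\cdot\left(1+\log\frac{\Xmax}{\Xmin}\right)$.
\end{theorem}

\begin{proof}
Both the number of steps and the approximation factor come from the following estimate.

\begin{lemma}\label{lem:key}
Let $(P,b)$ be a checkpoint, let $Q$ be the state at any later time, and let $D$ be the set of players who move in between. Then
\[
\marg{Q_D}{P_{-D}}\le\marg{P_D}{P_{-D}}\le\frac{3nb}{\gamma}.
\]
\end{lemma}

As $Q_{-D}=P_{-D}$, the lemma gives $\Phi(P)-\Phi(Q)\le 3nb/\gamma$. Each move of the phase that starts at $(P,b)$ lowers $\Phi$ by more than $b/g$. So the phase has at most $3ng/\gamma=9n^2s\gamma^{-(d+3)}$ moves. There are $\lceil\log_g(\Xmax/\Xmin)\rceil$ phases, which proves the bound on the number of steps.

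Now let $Q$ be the final state. By (F1) at the last checkpoint, a player $i$ who is still active has $X_i(Q)\le Y_i(Q)+\Xmin\le 2Y_i(Q)\le\alpha Y_i(Q)$. For the other players, a second application of Lemma~\ref{lem:key} shows that the slack in (F3) absorbs all later moves.

\begin{lemma}\label{lem:frozen}
In the final state $Q$, every frozen player $i$ has $X_i(Q)\le\alpha\cdot Y_i(Q)$.
\end{lemma}

Hence $Q$ is an $\alpha$-approximate pure Nash equilibrium. Finally, let $\gamma=\frac{1}{4k}$. Bernoulli's inequality gives $(1-\gamma)^{2k}\ge\frac12$, so $s\le\alpha\le 2\lambda$. From $2^{1/k}-1\ge\frac{\ln 2}{k}$ we get
\[
\lambda\le\left(\frac{d+1}{\ln 2}\right)^{d+1}=\frac{(1+1/d)^d}{\ln 2}\,(d+1)\left(\frac{d}{\ln 2}\right)^d\le 4(d+1)\left(\frac{d}{\ln 2}\right)^d,
\]
and the last two claims follow.
\end{proof}

The argument applies to any game whose costs and potential satisfy Proposition~\ref{prop:potential}. This gives the result for proportional sharing, where, as in~\cite{FGKS17}, the improvement steps are taken in an auxiliary game.

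\begin{corollary}\label{cor:prop}
In a weighted congestion game of degree $d$ with proportional sharing, an $8(d+1)^2\left(\frac{d}{\ln 2}\right)^d$-approximate pure Nash equilibrium can be computed with polynomially many improvement steps of an auxiliary game.
\end{corollary}

\begin{proof}
Replace~\eqref{eq:pot} by $\Phi(x)=\sum_{e}C_e\big(\sum_{j\in N}w_jx_{je}\big)$ and define the costs by $X_i(P)=\marg{P_i}{P_{-i}}$. Then Proposition~\ref{prop:potential} holds, and so does Theorem~\ref{thm:main}. For $0<w\le f$,
\[
w\cdot c_e(f)\le C_e(f)-C_e(f-w)\le w\cdot C_e'(f)\le k\cdot w\cdot c_e(f).
\]
Thus $X_i^{\mathrm{Prop}}\le X_i\le k\cdot X_i^{\mathrm{Prop}}$ in every state, and the factor grows by at most $k$.
\end{proof}

\subsection{Computing Shapley Values Exactly}\label{sec:exact}

It remains to carry out the individual steps. We assume rational data, and that a cheapest strategy of a player under given non-negative resource prices can be found in polynomial time. This covers explicitly listed strategies as well as paths in a network.

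\begin{theorem}\label{thm:time}
For fixed $d$, an approximate pure Nash equilibrium with factor in $\left(\frac{d}{\ln 2}\right)^d\cdot poly(d)$ can be computed in deterministic polynomial time, under Shapley and under proportional sharing.
\end{theorem}

\begin{proof}
Take $\gamma=\frac{1}{4k}$, and round $s$ up to an integer before defining $\alpha$ and $g$, so that all thresholds are rational. The analysis needs only $s\ge 2$ and the upper bound in~\eqref{eq:s}. Both survive the rounding, and $\alpha$ at most doubles. In the auxiliary game of Corollary~\ref{cor:prop} the cost shares are explicit. In the SV game we use the next lemma.

\begin{lemma}\label{lem:exact}
A share $\chi_e(i,S)$ can be computed exactly with $O(n^2d^2)$ arithmetic operations on numbers of polynomial length.
\end{lemma}

A best response of player $i$ is a cheapest strategy for the prices given by her shares among the users $S_e(P)\cup\{i\}$. Hence each line of Algorithm~\ref{alg:main} takes polynomial time, and Theorem~\ref{thm:main} completes the proof.
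\end{proof}

\appendix
\section*{Appendix}

\section{Proofs for the Properties in Section~\ref{sec:properties}}

\begin{proof}[Proof of Proposition~\ref{prop:potential}]
(a) Each $C_e$ has degree at most $k$ and non-negative coefficients, so it is convex on $[0,\infty)$. These properties are preserved by substituting a linear form with non-negative coefficients and by taking non-negative combinations.

(b) Let $W_{e,T}$ be the total weight of the players in $(T\cap S_e(P))\setminus\{i\}$. Only the terms of~\eqref{eq:pot} with $e\in P_i$ and $i\in T$ depend on $P_i$, so
\[
\marg{P_i}{P_{-i}}=\sum_{e\in P_i}\ \sum_{T\ni i}\beta_{|T|}\big(C_e(W_{e,T}+w_i)-C_e(W_{e,T})\big).
\]
In a uniformly random order of $N$, the set of predecessors of $i$ equals $T\setminus\{i\}$ with probability $\beta_{|T|}$. The order induced on $S_e(P)$ is again uniform. Hence the inner sum is $\chi_e(i,S_e(P))$.
\end{proof}

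\begin{proof}[Proof of Proposition~\ref{prop:marginal}]
(a) When $\Phi(z+x)$ is expanded, the monomials free of $x$ add up to $\Phi(z)$. So $\marg{x}{z}$ is a polynomial in $(x,z)$ with non-negative coefficients.

(b) By~\eqref{eq:chain}, $\marg{x}{z}=\sum_j\marg{x_j}{z+x_1+\dots+x_{j-1}}$. Apply (a) to each term.

(c) The function $F=\marg{\cdot}{z}$ is convex. Having degree at most $k$ and non-negative coefficients, it satisfies $F(x/\theta)\le\theta^{-k}F(x)$ for $0<\theta\le 1$. Take any $u>F(x)^{1/k}$ and $v>F(y)^{1/k}$, and put $\theta=\frac{u}{u+v}$. Then
\[
F(x+y)\le\theta F\Big(\frac{x}{\theta}\Big)+(1-\theta)F\Big(\frac{y}{1-\theta}\Big)\le\theta(u+v)^k+(1-\theta)(u+v)^k=(u+v)^k.
\]
Let $u$ and $v$ decrease to $F(x)^{1/k}$ and $F(y)^{1/k}$.
\end{proof}

\section{Proofs for the Computation in Section~\ref{sec:computation}}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Put $z=P_{-D}=Q_{-D}$ and
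\[
p=\marg{P_D}{z},\qquad q=\marg{Q_D}{z},\qquad M=p+nb.
\]
The gains of the moves between $P$ and $Q$ are positive and add up to $\Phi(P)-\Phi(Q)=p-q$. In particular, $q\le p$.

Number the players of $D$ as $1,2,\dots$ in the order of their last moves before $Q$. Let $R^i$ be the state in which $i$ makes that move. She switches to $Q_i$, and the players $1,\dots,i-1$ already use their strategies from $Q$. By~\eqref{eq:chain} and monotonicity,
\[
q=\sum_{i\in D}\marg{Q_i}{z+Q_1+\dots+Q_{i-1}}\le\sum_{i\in D}\marg{Q_i}{R^i_{-i}}=\sum_{i\in D}Y_i(R^i).
\]
Now (F2) gives $(s-1)q\le\sum_{i\in D}(\Delta_i(R^i)+b)\le p-q+nb$, that is,
\begin{equation}\label{eq:q}
q\le M/s.
\end{equation}

All players of $D$ are active at the checkpoint. By (F1) and monotonicity, each of them has $X_i(P)\le\marg{Q_i}{P_{-i}}+b\le\marg{Q_i}{P}+b$. Using both halves of Proposition~\ref{prop:marginal}(b) and then~\eqref{eq:chain}, we obtain
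\[
p\le\sum_{i\in D}X_i(P)\le\marg{Q_D}{P}+nb=\marg{P_D+Q_D}{z}-p+nb.
\]
The triangle inequality, $p\le M$, \eqref{eq:q} and~\eqref{eq:s} therefore give
\[
2M-3nb=2p-nb\le\left(p^{1/k}+q^{1/k}\right)^k\le\left(1+s^{-1/k}\right)^kM\le(2-\gamma)M.
\]
Hence $p\le M\le 3nb/\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:frozen}]
Let $(P,b)$ be the checkpoint right after $i$ is frozen, and let $D\not\ni i$ be the set of players who move later. Put $z=P_{-(D\cup\{i\})}$, so that
\[
P_{-i}=z+P_D,\qquad Q_{-i}=z+Q_D,\qquad P_{-D}=z+P_i.
\]
Let $\delta=3nb/\gamma$ be the bound of Lemma~\ref{lem:key}. By the choice of $g$ we have $\delta=\gamma^k gb/s$. So $\delta\le gb$, and (F3) gives $\delta\le\gamma^k\,Y_i(P)$.

For the cost of player $i$, monotonicity, \eqref{eq:chain}, Lemma~\ref{lem:key} and (F3) yield
\begin{align*}
X_i(Q)=\marg{P_i}{z+Q_D}&\le\marg{P_i+Q_D}{z}=\marg{P_i}{z}+\marg{Q_D}{P_{-D}}\\
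&\le X_i(P)+\delta\le s\cdot Y_i(P).
\end{align*}

Next, let $P_i'$ be a best response of $i$ in $Q$. By monotonicity, $\marg{P_i'}{z}\le Y_i(Q)$ and $\marg{P_D}{z}\le\marg{P_D}{P_{-D}}\le\delta$. Moreover, $Y_i(P)\le\marg{P_i'}{z+P_D}\le\marg{P_i'+P_D}{z}$. The triangle inequality gives
\[
Y_i(P)^{1/k}\le Y_i(Q)^{1/k}+\delta^{1/k}\le Y_i(Q)^{1/k}+\gamma\cdot Y_i(P)^{1/k}.
\]
Thus $Y_i(P)\le(1-\gamma)^{-k}\,Y_i(Q)$, and $X_i(Q)\le s\cdot Y_i(P)\le\alpha\cdot Y_i(Q)$.
\end{proof}

\section{Proof for the Exact Computation in Section~\ref{sec:exact}}

\begin{proof}[Proof of Lemma~\ref{lem:exact}]
Let $\varphi(S)=\sum_{\emptyset\ne T\subseteq N}\beta_{|T|}\,C_e\big(\sum_{j\in T\cap S}w_j\big)$. The proof of Proposition~\ref{prop:potential}(b) shows that $\chi_e(i,S)=\varphi(S)-\varphi(S\setminus\{i\})$, so it suffices to evaluate $\varphi$. Set $v_j=w_j$ for $j\in S$ and $v_j=0$ otherwise. With the convention $0^0=1$, define
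\[
\mu(j,t,m)=\sum_{T\subseteq\{1,\dots,j\},\ |T|=t}\Big(\sum_{h\in T}v_h\Big)^m\qquad(0\le j,t\le n,\ \ 0\le m\le k).
\]
If $C_e(x)=\sum_{m=1}^k a_mx^m$, then $\varphi(S)=\sum_{t=1}^n\sum_{m=1}^k\beta_t\,a_m\,\mu(n,t,m)$. An entry with $j=0$ or $t=0$ equals $1$ if $t=m=0$, and $0$ otherwise. For $j,t\ge 1$, distinguishing whether $j\in T$ gives
\[
\mu(j,t,m)=\mu(j-1,t,m)+\sum_{l=0}^m\binom{m}{l}\,v_j^{\,m-l}\,\mu(j-1,t-1,l).
\]
Filling the table takes $O(n^2d^2)$ operations. Every entry is at most $2^n\big(1+\sum_jw_j\big)^k$, and its denominator divides the $k$-th power of a common denominator of the weights. So all numbers have polynomial length.
\end{proof}

\end{document}
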